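\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{prop}{}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\te}{\vartheta}
\newcommand{\I}{\mathtt{I}}
\newcommand{\J}{\mathtt{J}}
\newcommand{\K}{\mathtt{K}}
\newcommand{\R}{\mathtt{R}}
\renewcommand{\L}{\mathtt{L}}
\newcommand{\la}{\mathfrak{l}}
\newcommand{\en}{\mathfrak{n}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\fine}{\hfill$\diamond$\par\medskip}

\begin{document}

\begin{center}
{\LARGE A short proof of the quantitative averaging\\[2mm]
principle for one-frequency systems.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a system with one fast angle and a perturbation of fixed size, Morosi and Pizzocchero bounded the averaging error by the solution of an integral inequality in the slow time, or of an associated Cauchy problem. We give a short, self-contained proof of both statements, with the same estimators. The underlying identity comes from a cancellation among three derivatives. The error is then compared directly with the estimator, even when the integral inequality is not strict. This removes the perturbed Cauchy problems, the theorem on continuous dependence and the limit used in the original proof. It also weakens slightly the assumptions of the differential version.
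\end{abstract}

\noindent\textbf{Keywords:} Averaging, error bounds, integral inequalities.

\noindent\textbf{AMS Subject classification:} 34C29, 70K65, 34A40.

\section{Introduction.}

When slowly varying actions are coupled to a rapidly rotating angle, their motion can be approximated by averaging the equations over the angle. If the perturbation has size $\ep$ and the frequency stays away from zero, the resulting error is $O(\ep)$ for times $O(1/\ep)$; see \cite{Arn} \cite{Bog} \cite{San}.

Morosi and Pizzocchero \cite{MP1} turned this into a computable bound for fixed $\ep$. Their main result has an integral form and a differential form (Propositions 2.4 and 2.5 of \cite{MP1}; we use the numbering of the arXiv version). The second form is the one employed in their applications. They first derive an integral equation for the error, in eight steps. A comparison lemma for \emph{strict} inequalities and a continuation argument then give the integral form. The differential form corresponds to an \emph{equality}, so the comparison lemma does not apply to it; it is reached as a limit, through a family of perturbed fixed point problems and Cauchy problems.

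The extension to seminorms in \cite{MP2} takes the integral equation from \cite{MP1} and again relies on a strict comparison lemma, while \cite{MP3} applies the results to satellites. We know of no other proof.

Here we make two changes. First, we apply the operator of the linearized averaged equation to the error and to its two correctors; the three results cancel down to the required remainder. Second, we treat the case of equality directly. The differential form already assumes that a certain denominator is positive, and this very condition prevents the error from crossing the estimator. No approximation of the estimator is then needed.

The auxiliary functions, the estimators and the identity \eqref{ident} below are due to \cite{MP1} (see Lemma 2.1 and Step 7 of Appendix A therein); we only shorten the route to them. The use of oscillating correctors is classical \cite{Arn} \cite{Bog}. So is the argument by first contact \cite{Mit} \cite{Wal}, which also appears in \cite{MP1} together with the continuation argument. Our treatment of equality adapts the familiar proof of uniqueness on a short interval under a one-sided Lipschitz condition.

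\para{1A. The perturbed and the averaged systems.}
Let $\Lambda\subset\mathbb{R}^N$ be open and $\mathbb{T}:=\mathbb{R}/2\pi\mathbb{Z}$. Consider $C^2$ functions
\[
f:\Lambda\times\mathbb{T}\to\mathbb{R}^N,\qquad
g:\Lambda\times\mathbb{T}\to\mathbb{R},\qquad
\omega:\Lambda\to\mathbb{R}\setminus\{0\},
\]
and fix $I_0\in\Lambda$, $\te_0\in\mathbb{T}$ and any $\ep>0$. We write $[0,T)$ for the domain of the maximal forward solution of
\begin{equation}\label{pert}
\dot\I=\ep f(\I,\Theta),\qquad
\dot\Theta=\omega(\I)+\ep g(\I,\Theta),\qquad
(\I,\Theta)(0)=(I_0,\te_0).
\end{equation}
A dot means $d/dt$, a prime on a function means $d/d\tau$, where $\tau=\ep t$, and a bar means the average over $\mathbb{T}$. We suppose that the solution of
\begin{equation}
\J'=\overline f(\J),\qquad \J(0)=I_0
\end{equation}
exists on $[0,U)$, with $0<U\le+\infty$. Setting $U_*:=\min(U,\ep T)$, we measure the error by
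\begin{equation}
\L(t):=\frac{\I(t)-\J(\ep t)}{\ep},\qquad
\la(\tau):=|\L(\tau/\ep)|\qquad(\ep t,\ \tau\in[0,U_*)).
\end{equation}
The aim is to show that $U_*=U$ and $\la\le\en$, where $\en$ is one of the estimators of \cite{MP1}.

\para{1B. Plan of the paper.}
Section 2 contains the definitions, the statements and the whole proof. Section 3 compares the argument with the original one and gives an elementary example.

Besides calculus and the contraction principle, we use two textbook facts \cite{Har}. The first is that \eqref{pert} has a unique maximal solution, which cannot stay in a compact subset of $\Lambda\times\mathbb{T}$ if $T<+\infty$. The second is that a linear system with continuous coefficients has an invertible fundamental matrix on its whole interval of definition, and is solved there by variation of constants.

\section{Main results.}

\textbf{2A. Notations and auxiliary functions.}
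For vectors, matrices and three-index tensors, $\bullet$ is the sum of the products of corresponding components, and $|\ |$ is the associated Euclidean norm. We write $(\HH X^2)^i:=\sum_{j,k}\HH^i_{jk}X^jX^k$. The Schwarz inequality gives $|AX|\le|A||X|$ for a matrix $A$, and $|\HH X^2|\le|\HH||X|^2$.

For $\varphi\in C^1(\Lambda\times\mathbb{T},\mathbb{R}^N)$, put $P\varphi:=(\partial_I\varphi)f+(\partial_\te\varphi)g$. Define $s,p,v,q,w,u$ on $\Lambda\times\mathbb{T}$ by
\begin{equation}\label{aux}
\begin{aligned}
\omega\,\partial_\te s&=f-\overline f, &\qquad \overline s&=0, &\qquad p&:=Ps,\\
\omega\,\partial_\te v&=s, & v(\cdot,\te_0)&=0, & q&:=Pv,\\
\omega\,\partial_\te w&=p-\overline p, & w(\cdot,\te_0)&=0, & u&:=Pw.
\end{aligned}
\end{equation}
The right hand sides in the first column have zero average, so integration in $\te$ determines $s,v,w$ uniquely. The functions $s,v$ are $C^2$, the functions $p,q,w$ are $C^1$, and $u$ is continuous.

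Let $\GG(I,X)$ and $\HH(I,X)$ be any continuous functions, defined when the segment $[I,I+X]$ lies in $\Lambda$, such that
\begin{equation}\label{taylor}
\begin{aligned}
\overline p(I+X)&=\overline p(I)+\GG(I,X)X,\\
\overline f(I+X)&=\overline f(I)+\partial_I\overline f(I)X+\tfrac12\HH(I,X)X^2.
\end{aligned}
\end{equation}
Taylor's formula with integral remainder provides one choice.

Put $A(\tau):=\partial_I\overline f(\J(\tau))$, and define a matrix $\R$ and a vector $\K$ on $[0,U)$ by
\begin{equation}\label{RK}
\R'=A\R,\quad \R(0)=1_N;\qquad
\K'=A\K+\overline p(\J),\quad \K(0)=0.
\end{equation}
By the chain rule,
\begin{equation}\label{M}
A'-A^2=\MM(\J),\qquad\text{where}\quad
\MM:=(\partial_I^2\overline f)\,\overline f-(\partial_I\overline f)^2.
\end{equation}
Finally, we introduce three functions of $(\tau,I,\te)$:
\begin{equation}\label{SWZ}
\begin{gathered}
S:=s-\R\,s(I_0,\te_0)-\K,\qquad W:=w-Av,\\
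Z:=u-A(w+q)-\MM(\J)v.
\end{gathered}
\end{equation}

\para{2B. The majorants.}
The following standing assumptions are those of \cite[paragraph 2C]{MP1}.

i) A continuous function $\rho:[0,U)\to[0,+\infty]$ is given, such that the open ball with center $\J(\tau)$ and radius $\rho(\tau)$ lies in $\Lambda$ for each $\tau$.

ii) Continuous nonnegative functions $a,b,c,d,e$ of $(\tau,r)$ are given for $0\le\tau<U$, $0\le r<\rho(\tau)$, and $c,d,e$ are nondecreasing in $r$. Whenever $I=\J(\tau)+X$ with $r:=|X|<\rho(\tau)$, and for every $\te$,
\begin{equation}\label{major}
\begin{gathered}
|S|\le a(\tau,r),\qquad |W|\le b(\tau,r),\qquad |Z|\le c(\tau,r),\\
|\GG(\J(\tau),X)|\le d(\tau,r),\qquad |\HH(\J(\tau),X)|\le e(\tau,r).
\end{gathered}
\end{equation}

From these data we form
\begin{equation}
\begin{gathered}
\alpha:=a+\ep b,\qquad
\gamma(\tau,r,\ell):=c(\tau,r)+d(\tau,r)\ell+\tfrac12e(\tau,r)\ell^2,\\
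\eta(\tau,\ell):=|\R^{-1}(\tau)|\,\gamma(\tau,\ep\ell,\ell)\qquad(0\le\ell<\rho(\tau)/\ep).
\end{gathered}
\end{equation}
Thus $\eta$ is nondecreasing in $\ell$; no monotonicity is required of $\alpha$. A continuous function $x$ is called \emph{admissible} on $[0,\tau]$ if $0\le x<\rho/\ep$ there. In this case we set
\begin{equation}\label{Phi}
(\Phi x)(\tau):=\alpha(\tau,\ep x(\tau))
+\ep|\R(\tau)|\int_0^\tau\eta(\tau',x(\tau'))\,d\tau'.
\end{equation}

\para{2C. A Lemma: the inequality fulfilled by the error.}

\begin{prop}\label{lemma}
\textbf{Lemma.} If $\tau\in[0,U_*)$ and $\la$ is admissible on $[0,\tau]$, then $\la(\tau)\le(\Phi\la)(\tau)$.
\end{prop}

\noindent\textbf{Proof.} We evaluate all functions along $t\mapsto(\ep t,\I(t),\Theta(t))$, for $0\le t\le\tau/\ep$. The argument of $\GG$ and $\HH$ is $(\J,\ep\L)$, which is allowed by admissibility. Eq.~\eqref{pert} gives $\dot\varphi=\omega\,\partial_\te\varphi+\ep P\varphi$, so \eqref{aux} yields
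\[
\dot s=f-\overline f(\I)+\ep p,\qquad
\dot v=s+\ep q,\qquad
\dot w=p-\overline p(\I)+\ep u.
\]
Let $D:=d/dt-\ep A$; by \eqref{RK}, $D\R=0$ and $D\K=\ep\overline p(\J)$. Using \eqref{taylor} in the first line below and \eqref{M} in the third, we get
\begin{alignat*}{2}
D\L&=f-\overline f(\J)-\ep A\L
&&=f-\overline f(\I)+\tfrac12\ep^2\HH\L^2,\\
DS&=\dot s-\ep As-\ep\overline p(\J)
&&=f-\overline f(\I)+\ep\bigl(p-As-\overline p(\J)\bigr),\\
DW&=\dot w-A\dot v-\ep Aw-\ep(A'-A^2)v\;
&&=p-As-\overline p(\I)+\ep Z.
\end{alignat*}
In $D\L-DS+\ep DW$ the terms $f-\overline f(\I)$ and $p-As$ cancel. Since $\overline p(\I)-\overline p(\J)=\ep\GG\L$, what remains is
\[
D(\L-S+\ep W)=\ep^2E,\qquad E:=Z-\GG\L+\tfrac12\HH\L^2.
\]
Each of $\L,S,W$ vanishes at $t=0$. Hence variation of constants gives, at $t=\tau/\ep$,
\begin{equation}\label{ident}
\L=S-\ep W+\ep\R(\tau)\int_0^\tau\R^{-1}(\tau')\,E(\tau'/\ep)\,d\tau'.
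\end{equation}
By \eqref{major}, $|S-\ep W|\le\alpha(\tau,\ep\la(\tau))$ and the integrand has norm at most $\eta(\tau',\la(\tau'))$. \fine

\para{2D. The main estimate.}
Case (A) of the next statement is Proposition 2.4 of \cite{MP1}. Case (B) will give the differential form.

\begin{prop}\label{main}
\textbf{Proposition.} Let $\en$ be continuous on $[0,U)$, with $0<\en<\rho/\ep$. Suppose that one of the following conditions holds on the whole of $[0,U)$:
\begin{itemize}
\item[\rm(A)] $\en>\Phi\en$;
\item[\rm(B)] $\en\ge\Phi\en$, the functions $a,\dots,e$ are $C^1$, and $\ep\,\partial_r\alpha(\cdot,\ep\en)<1$.
\end{itemize}
Then the solution of \eqref{pert} exists on $[0,U/\ep)$ and satisfies $|\L(t)|\le\en(\ep t)$ there. In case {\rm(A)} the inequality is strict.
\end{prop}

\noindent\textbf{Proof.} The function $\la$ is continuous on $[0,U_*)$, and $\la(0)=0<\en(0)$.

\smallskip\noindent
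\textsl{Step 1. In case {\rm(A)}, $\la<\en$ on $[0,U_*)$.}
Otherwise there is a first $\tau_1$ with $\la(\tau_1)=\en(\tau_1)$. On $[0,\tau_1]$ we have $\la\le\en$, so $\la$ is admissible. The terms containing $\alpha$ in $(\Phi\la)(\tau_1)$ and $(\Phi\en)(\tau_1)$ coincide. The Lemma and the monotonicity of $\eta$ therefore give the contradiction
\[
\la(\tau_1)\le(\Phi\la)(\tau_1)\le(\Phi\en)(\tau_1)<\en(\tau_1).
\]

\noindent
\textsl{Step 2. In case {\rm(B)}, $\la\le\en$ on $[0,U_*)$.}
Otherwise let $\tau_1:=\inf\{\tau\mid\la(\tau)>\en(\tau)\}$. Then $\tau_1>0$ and $\la\le\en$ on $[0,\tau_1]$, with equality at $\tau_1$. By (B), there are a rectangle $Q$ centered at $(\tau_1,\en(\tau_1))$, contained in the domain of $\eta$, and constants $\kappa<1$, $C>0$ such that
\[
\ep\,\partial_r\alpha(\tau,\ep\ell)\le\kappa,\qquad
\partial_\ell\eta(\tau,\ell)\le C,\qquad
\ep|\R(\tau)|\le C\qquad\text{for }(\tau,\ell)\in Q.
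\]
Take $h\in(0,U_*-\tau_1)$ so small that $\kappa+C^2h<1$ and the graphs of $\la$ and $\en$ over $[\tau_1,\tau_1+h]$ lie in $Q$. In particular, $\la$ is admissible on $[0,\tau_1+h]$.

Let $\mu$ be the maximum of $\la-\en$ on $[\tau_1,\tau_1+h]$, attained at $\tau_2$; by the definition of $\tau_1$, $\mu>0$. The difference $\eta(\cdot,\la)-\eta(\cdot,\en)$ is nonpositive wherever $\la\le\en$, hence on $[0,\tau_1]$. At the points of $[\tau_1,\tau_2]$ where $\la>\en$, it is at most $C\mu$ by the mean value theorem. Likewise, $\alpha(\tau_2,\ep\la(\tau_2))-\alpha(\tau_2,\ep\en(\tau_2))\le\kappa\mu$. The Lemma and (B) now give the contradiction
\[
\mu\le(\Phi\la)(\tau_2)-(\Phi\en)(\tau_2)\le\kappa\mu+C^2h\mu<\mu.
\]

\noindent
\textsl{Step 3. In both cases, $U_*=U$.}
Suppose $\ep T<U$. By the previous steps, for all $t<T$ the point $\I(t)$ belongs to
\[
\{\,\J(\tau)+\ep\en(\tau)X\mid 0\le\tau\le\ep T,\ |X|\le1\,\}.
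\]
This set is compact, and lies in $\Lambda$ because $\ep\en<\rho$. Since $\mathbb{T}$ is compact too, this contradicts the maximality of $T$. \fine

\para{2E. The differential form.}
The following statement contains Proposition 2.5 of \cite{MP1}. There, $a$ and $b$ are assumed to be $C^2$, and $\ell_0$ is the fixed point of item i).

\begin{prop}\label{diff}
\textbf{Proposition.} Let $a,\dots,e$ be $C^1$.

{\rm i)} Suppose that $\ell_*,M\ge0$ and $\sigma>0$ satisfy $\Sigma:=[\ell_*-\sigma,\ell_*+\sigma]\subset(0,\rho(0)/\ep)$ and
\[
|\partial_r\alpha(0,\ep\ell)|\le M<1/\ep\quad(\ell\in\Sigma),\qquad
|\alpha(0,\ep\ell_*)-\ell_*|+\ep M\sigma<\sigma.
\]
Then $\ell\mapsto\alpha(0,\ep\ell)$ is a contraction of $\Sigma$ into itself with constant $\ep M$, and has exactly one fixed point in $\Sigma$.

{\rm ii)} Let $\ell_0$ be this fixed point or, without assuming {\rm i)}, any number in $(0,\rho(0)/\ep)$ with $\ell_0\ge\alpha(0,\ep\ell_0)$. Suppose that $\mm,\en\in C^1([0,U),\mathbb{R})$ satisfy
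\begin{gather}
0<\en<\rho/\ep,\qquad \ep\,\partial_r\alpha(\cdot,\ep\en)<1,\label{dom}\\
\mm'=\eta(\cdot,\en),\qquad \mm(0)=0,\qquad \en(0)=\ell_0,\label{eqm}\\
\en'=\frac{\partial_\tau\alpha(\cdot,\ep\en)+\ep|\R|\,\eta(\cdot,\en)
+\ep|\R|^{-1}(\R\bullet\R')\,\mm}{1-\ep\,\partial_r\alpha(\cdot,\ep\en)}.\label{eqn}
\end{gather}
Then the solution of \eqref{pert} exists on $[0,U/\ep)$ and satisfies $|\L(t)|\le\en(\ep t)$ there.
\end{prop}

\noindent\textbf{Proof.} i) The mean value theorem gives the Lipschitz constant $\ep M$. Thus $|\alpha(0,\ep\ell)-\ell_*|\le\ep M\sigma+|\alpha(0,\ep\ell_*)-\ell_*|<\sigma$ on $\Sigma$, and the contraction principle applies.

ii) By \eqref{eqm}, $\Phi\en=\alpha(\cdot,\ep\en)+\ep|\R|\,\mm$. Since $|\R|'=|\R|^{-1}(\R\bullet\R')$, clearing the denominator in \eqref{eqn} gives $(\en-\Phi\en)'=0$. Therefore $\en-\Phi\en=\ell_0-\alpha(0,\ep\ell_0)\ge0$. Together with \eqref{dom}, this is case (B) of Proposition \ref{main}. \fine

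\section{A comparison of the proofs, and an example.}

\textbf{3A. What has been removed.}

i) The three formulas for $D\L$, $DS$, $DW$ replace Appendix A of \cite{MP1}. In that appendix the terms of $d\L/dt$ are converted one at a time into derivatives conjugated by $\R$. Here the correctors are differentiated as they stand, and $\R^{-1}$ enters only in the final integration.

ii) The abstract comparison result (Lemma 2.3 and Appendix B of \cite{MP1}) reduces to Step 1. Working only up to the first contact also supplies the condition $\la<\rho/\ep$. This condition is a hypothesis of Lemmas 2.2 and 2.3 of \cite{MP1}, and is left implicit when they are applied there.

iii) Step 2 replaces the approximation scheme in Appendix C of \cite{MP1}. That scheme constructs fixed points $\ell_\delta=\alpha(0,\ep\ell_\delta)+\delta$ and proves their continuity in $\delta$. It then solves a Cauchy problem for each $\delta$, controls the solutions and their lifetimes by continuous dependence, and passes to the limit through a further lemma. We do not even use uniqueness for \eqref{eqm}--\eqref{eqn}, which is why one derivative of $a,b$ is enough.

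Since the estimators are unchanged, Proposition \ref{diff} justifies the same numerical procedure as in \cite{MP1}. In addition, the fixed point need not be known exactly: any starting value with $\ell_0\ge\alpha(0,\ep\ell_0)$ can be used.

\para{3B. An example where the bound is attained.}
Take $\Lambda=\mathbb{R}$, $\omega=1$, $f=\cos\te$, $g=0$ and $\te_0=0$. Then $S=\sin\te$, while $W,Z,\GG,\HH$ vanish. We may choose $\rho=+\infty$, $a=1$ and $b=c=d=e=0$, so that $\mm=0$, $\en=1$ solve \eqref{dom}--\eqref{eqn} with $\ell_0=1$. The true error is $|\L(t)|=|\sin t|$, which touches the estimator infinitely often. Thus contact cannot be excluded in case (B), and the conclusion of Proposition \ref{diff} cannot be made strict.

\end{document}
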